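\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\XX}{\{X_0,\,X_1\}}
\newcommand{\YY}{\{Y_0,\,Y_1\}}
\newcommand{\ZZ}{\{Z_0,\,Z_1\}}
\newcommand{\ff}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\begin{document}
\begin{center}
{\Large \bf A direct proof of the orbit theorem\\[2pt]
for couples of Lebesgue spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This note gives a short, self-contained proof of V.I.Ovchinnikov's description
\cite{O} of the interpolation orbits for operators acting from a couple
$\{L_{p_0}(U_0),L_{p_1}(U_1)\}$ to a couple $\{L_{q_0}(V_0),L_{q_1}(V_1)\}$.
The four exponents are arbitrary in $[1,\infty]$. So are the measure spaces and
the weights, which are positive and finite almost everywhere. The norm of $f$
in $L_p(U)$ is $\|fU\|_{L_p}$, and the scalars may be real or complex.

For an operator $T$ between Banach couples $\XX$ and $\YY$ write
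$\|T\|=\max_{i=0,1}\|T\|_{X_i\to Y_i}$. The orbit $Orb(a,\XX\to\YY)$ of
$a\in X_0+X_1$ is the set of all images $Ta$, with the norm
$\|y\|_{Orb}=\inf\{\|T\|:Ta=y\}$. The K-functional is
$$
K(s,t,x)=\inf_{x=x_0+x_1}\bigl(s\|x_0\|_{X_0}+t\|x_1\|_{X_1}\bigr),
\qquad K(t,x)=K(1,t,x).
$$

When $p_0\le q_0$ and $p_1\le q_1$, the orbit consists of all $y$ such that
$K(t,y)\le CK(t,a)$ for some $C$. This is due to G.Sparr \cite{S} and
V.I.Dmitriev \cite{D}, and extends the Calder\'on--Mityagin theorem on
$\{L_1,L_\infty\}$. For unrestricted exponents Ovchinnikov identified the orbit
with a generalized Lions--Peetre space of means. His proof in \cite{O} passes to
sequence spaces by Sparr's theorem. It then uses the K-divisibility theorem of
Brudnyi and Krugljak, the Bennett--Carl theorem on summing embeddings, and the
Calder\'on--Lozanovskii construction. (See also the journal paper \cite{O1} and
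the survey \cite{O2}. I have not had access to their full texts, and the
comparison is with \cite{O}.)

None of these tools is used below. Apart from elementary properties of $L_p$
norms, we need only the Hahn--Banach theorem. The main step is Lemma 2, which
assigns each point of the measure space to the median index of a series
$\sum|f_n|$ at that point. This turns the series into one with disjoint terms,
and it requires estimates only for the restrictions of the $f_n$ to disjoint
sets. A bounded operator supplies exactly such estimates. The same lemma gives
both inclusions of the theorem, and Sparr's theorem comes out as a consequence.

The other ingredients are known ideas, and they are proved here in full.
Lemma 1 is the fundamental lemma of the real method \cite[Lemma 3.3.2]{BL},
taken along a balanced sequence as in S.Janson's paper \cite{J}. Lemma 3 is the
classical estimate for the diagonal of an operator; see \cite{T} and
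\cite[Proposition 1.c.8]{LT}. The closest earlier argument is M.Cwikel's
\cite{C}. He used disjoint decompositions and the Hahn--Banach theorem to show,
for suitable lattices, that $y$ lies in the orbit of $a$ if
$K(t,y)/K(t,a)\in L_s(dt/t)$; see \cite{AN} for a recent account.
Proposition 2 follows his scheme. What I have not seen elsewhere is Lemma 2 in
the present form and its combination with Lemma 3.

\bigskip
$1^o$. {\sc The method of means and disjoint representations.}

Let $\ff(s,t)$ be positive and homogeneous of degree one, and let
$\rho(t)=\ff(1,t)$ be quasi-concave: $\rho(t)$ is non-decreasing and $\rho(t)/t$
is non-increasing. Suppose that $\ff\in\Phi_0$, that is, $\rho(t)\to0$ as
$t\to0$ and $\rho(t)/t\to0$ as $t\to\infty$.

Fix $\la>1$. For an increasing sequence $\{t_n\}$ put
$$
\om^0_n=\rho(t_n),\qquad \om^1_n=\rho(t_n)/t_n .
$$
The sequence is {\it balanced} if its consecutive terms satisfy
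\begin{equation}\label{bal}
\min\bigl(\om^0_{n+1}/\om^0_n,\ \om^1_n/\om^1_{n+1}\bigr)=\la
\end{equation}
and it is continued in both directions for as long as this equation can be
solved. We fix such a sequence. Its index set $I$ is an interval of $\mathbb Z$,
which may be two-sided, one-sided or finite. All sums run over indices in $I$.
From (\ref{bal}),
\begin{equation}\label{geo}
\om^0_{n-j}\le\la^{-j}\om^0_n,\qquad \om^1_{n+j}\le\la^{-j}\om^1_n
\qquad(j\ge0).
\end{equation}
At the ends of $I$, if there are any, we have
\begin{equation}\label{end}
\sup_t\rho(t)\le\la\om^0_n\ \ \mbox{for } n=\max I,\qquad
\sup_t\rho(t)/t\le\la\om^1_n\ \ \mbox{for } n=\min I.
\end{equation}
Indeed, for $n=\max I$ the continuous function
$\min\bigl(\rho(t)/\om_n^0,\ \om^1_nt/\rho(t)\bigr)$ equals $1$ at $t_n$ and
never equals $\la$ for $t>t_n$. So it stays below $\la$, while its second entry
tends to infinity. This gives the first inequality, and the second is symmetric.

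\smallskip
\noindent{\bf Definition 1} (\cite{O}). \textit{Let $\ZZ$ be a Banach couple and
$1\le s_0,s_1\le\infty$. For a sequence $f_n\in Z_0\cap Z_1$, $n\in I$, put
$$
N_{s_0,s_1}\{f_n\}=\max_{i=0,1}
\bigl\|\{\|f_n\|_{Z_i}/\om^i_n\}\bigr\|_{l_{s_i}} .
$$
The space $\ff(Z_0,Z_1)_{s_0,s_1}$ consists of the sums $z=\sum f_n$, convergent
in $Z_0+Z_1$, for which $N_{s_0,s_1}\{f_n\}<\infty$. The norm of $z$ is the
infimum of this quantity over all such representations.}

\smallskip
The notation of \cite{O} is recovered by setting $f_n=\rho(t_n)w_n$. The two
sequences in the definition then become $\{\|w_n\|_{Z_0}\}$ and
$\{t_n\|w_n\|_{Z_1}\}$.

In the rest of this section $\ZZ$ is a couple of weighted Lebesgue spaces. If
$N_{\infty,\infty}\{f_n\}<\infty$ and $m\in I$, then (\ref{geo}) gives
$\sum_{n\le m}\|f_n\|_{Z_0}+\sum_{n>m}\|f_n\|_{Z_1}<\infty$. Hence $\sum f_n$
converges absolutely in $Z_0+Z_1$ and almost everywhere, to the same sum.
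We also have
\begin{equation}\label{fatou}
\|z\|_{Z_0}\le\sup_tK(t,z),\qquad \|z\|_{Z_1}\le\sup_tK(t,z)/t .
\end{equation}
To see this, suppose the first supremum is finite and take almost optimal
splittings $z=b+c$ for $K(t,z)$ as $t\to\infty$. Then $c\to0$ in $Z_1$, so
$b\to z$ almost everywhere along a subsequence, and Fatou's lemma applies. The
second inequality is symmetric.

\smallskip
\noindent{\bf Lemma 1.} \textsl{If $K(t,z)\le\rho(t)$ for all $t>0$, then
$z=\sum f_n$ with $N_{\infty,\infty}\{f_n\}\le4\la$.}

\smallskip
\noindent{\it Proof.} Let $n,n+1\in I$. Take $\tau=t_{n+1}$ if the first ratio in
(\ref{bal}) equals $\la$, and $\tau=t_n$ otherwise. In both cases
$\rho(\tau)\le\la\om^0_n$ and $\rho(\tau)/\tau\le\la\om^1_{n+1}$. An almost
optimal splitting for $K(\tau,z)$ therefore gives
$$
z=b_n+c_n,\qquad \|b_n\|_{Z_0}\le2\la\om^0_n,\qquad
\|c_n\|_{Z_1}\le2\la\om^1_{n+1}.
$$
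For $n=\max I$ put $b_n=z$, $c_n=0$. For $n=\min I$ put $b_{n-1}=0$,
$c_{n-1}=z$. By (\ref{end}) and (\ref{fatou}) the non-zero elements just added
obey the same bounds. Now
$$
f_n=b_n-b_{n-1}=c_{n-1}-c_n
$$
satisfies $\|f_n\|_{Z_i}\le4\la\om^i_n$ for $i=0,1$. Finally,
$z-\sum_{m\le n\le k}f_n=b_{m-1}+c_k$, and by (\ref{geo}) this tends to zero in
$Z_0+Z_1$ as $[m,k]$ exhausts $I$. The lemma is proved.

\smallskip
Put $\gamma=2\la/(\la-1)$. All sets below are measurable, and $\chi_E$ is the
indicator function of $E$.

\smallskip
\noindent{\bf Lemma 2.} \textsl{Let $z=\sum f_n$ in $Z_0+Z_1$, where
$f_n\in Z_0\cap Z_1$. Suppose that
\begin{equation}\label{hyp}
N_{s_0,s_1}\{\chi_{F_n}f_n\}\le M
\quad\mbox{for every sequence of disjoint sets }F_n .
\end{equation}
Then there are disjoint sets $E_n$ such that
$$
z=\sum\chi_{E_n}z,\qquad N_{s_0,s_1}\{\chi_{E_n}z\}\le\gamma M .
$$
In particular, this holds if $N_{s_0,s_1}\{f_n\}\le M$.}

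\smallskip
\noindent{\it Proof.} Taking one of the sets $F_n$ to be the whole space, we get
$N_{\infty,\infty}\{f_n\}\le M$. Thus $h=\sum|f_n|$ satisfies
$|z|\le h<\infty$ almost everywhere. The sets
$$
E_n=\Bigl\{\,\sum_{k<n}|f_k|<\frac h2\le\sum_{k\le n}|f_k|\,\Bigr\}
$$
are disjoint and cover $\{0<h<\infty\}$. On $E_n$ we have both
$$
|z|\le2\sum_{j\ge0}|f_{n-j}|\qquad\mbox{and}\qquad
|z|\le2\sum_{j\ge0}|f_{n+j}| .
$$
Use the first inequality in $Z_0$ and the second in $Z_1$. By (\ref{geo}),
\begin{align*}
\frac{\|\chi_{E_n}z\|_{Z_0}}{\om^0_n}&\le
2\sum_{j\ge0}\la^{-j}\,\frac{\|\chi_{E_n}f_{n-j}\|_{Z_0}}{\om^0_{n-j}},\\
\frac{\|\chi_{E_n}z\|_{Z_1}}{\om^1_n}&\le
2\sum_{j\ge0}\la^{-j}\,\frac{\|\chi_{E_n}f_{n+j}\|_{Z_1}}{\om^1_{n+j}}.
\end{align*}
For fixed $j$, the fractions on the right form sequences in $n$ whose norms in
$l_{s_0}$ and $l_{s_1}$, respectively, are at most $M$. This is (\ref{hyp}) with
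$F_k=E_{k+j}$ and with $F_k=E_{k-j}$, where $E_n=\emptyset$ for $n\notin I$.
The triangle inequality in $l_{s_i}$ now gives
$$
N_{s_0,s_1}\{\chi_{E_n}z\}\le2M\sum_{j\ge0}\la^{-j}=\gamma M .
$$
Consequently $\sum\chi_{E_n}z$ converges in $Z_0+Z_1$ to its pointwise sum $z$.
The lemma is proved.

\smallskip
\noindent{\bf Lemma 3.} \textsl{Let $T:L_p(U)\to L_q(V)$ be bounded and
$r^{-1}=(q^{-1}-p^{-1})_+$. If the functions $x_n$ have disjoint supports,
$\|x_n\|_{L_p(U)}\le1$, and the sets $F_n$ are disjoint, then the numbers
$d_n=\|\chi_{F_n}Tx_n\|_{L_q(V)}$ satisfy $\|\{d_n\}\|_{l_r}\le\|T\|$.}

\smallskip
\noindent{\it Proof.} For $p\le q$ we have $r=\infty$, and the claim is obvious.
Let $q<p$. We may assume that there are finitely many indices. For any scalars
$\xi_n$, averaging over all signs $\varepsilon_n=\pm1$ gives
$$
\sum_n\xi_n\chi_{F_n}Tx_n=\mathop{\rm Average}_{\varepsilon}\
\Bigl(\sum_m\varepsilon_m\chi_{F_m}\Bigr)\,
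T\Bigl(\sum_n\varepsilon_n\xi_nx_n\Bigr).
$$
The first factor on the right has modulus at most $1$. By disjointness,
$\|\{\xi_nd_n\}\|_{l_q}\le\|T\|\,\|\{\xi_n\}\|_{l_p}$. It remains to take
$\xi_n=d_n^{r/p}$ (or $\xi_n=1$ if $p=\infty$). The lemma is proved.

\bigskip
$2^o$. {\sc The main theorem.}

\smallskip
\noindent{\bf Theorem.} \textsl{Let $X_i=L_{p_i}(U_i)$ and $Y_i=L_{q_i}(V_i)$,
where $1\le p_i,q_i\le\infty$, and put $r_i^{-1}=(q_i^{-1}-p_i^{-1})_+$ for
$i=0,1$. If $a\in X_0+X_1$ and the function $\ff(s,t)=K(s,t,a)$ belongs to
$\Phi_0$, then
$$
Orb(a,\XX\to\YY)=\ff(Y_0,Y_1)_{r_0,r_1}.
$$
The norms are equivalent, with constants depending only on $\la$.}

\smallskip
We leave aside the trivial case $a=0$ and write $\|y\|_\ff$ for the norm of the
right-hand space. Now $\rho(t)=K(t,a)$. Lemma 1, followed by Lemma 2 with
$s_0=s_1=\infty$, gives disjoint sets $A_n$ such that
\begin{equation}\label{a}
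a=\sum a_n,\qquad a_n=\chi_{A_n}a,\qquad
\|a_n\|_{X_i}\le D\om^i_n\quad(i=0,1),
\end{equation}
where $D=4\la\gamma$. The two inclusions are the following two propositions.

\smallskip
\noindent{\bf Proposition 1.} \textsl{If $T:\XX\to\YY$, then
$Ta\in\ff(Y_0,Y_1)_{r_0,r_1}$ and $\|Ta\|_\ff\le\gamma D\|T\|$.}

\smallskip
\noindent{\it Proof.} We have $Ta=\sum Ta_n$ in $Y_0+Y_1$. Let $F_n$ be any
disjoint sets. For $i=0,1$ apply Lemma 3 to $T:X_i\to Y_i$ and
$x_n=a_n/(D\om^i_n)$. This gives
$$
N_{r_0,r_1}\{\chi_{F_n}Ta_n\}\le D\|T\| ,
$$
which is the hypothesis of Lemma 2 for $f_n=Ta_n$. The conclusion of that lemma
is the required representation of $Ta$. The proposition is proved.

\smallskip
Fix an integer $L\ge0$ such that $2D\sum_{j>L}\la^{-j}\le1/2$.

\smallskip
\noindent{\bf Proposition 2.} \textsl{Every $y\in\ff(Y_0,Y_1)_{r_0,r_1}$ lies in
the orbit of $a$, and $\|y\|_{Orb}\le2\gamma(2L+1)\|y\|_\ff$.}

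\smallskip
\noindent{\it Proof.} Let $M>\|y\|_\ff$. By Lemma 2, $y=\sum y_n$, where the
$y_n$ have disjoint supports and $N_{r_0,r_1}\{y_n\}\le\gamma M$.

Put $G_n=\bigcup_{|k-n|\le L}A_k$. By (\ref{a}) and (\ref{geo}),
$$
K(t_n,a_k)\le D\min(\om^0_k,\,t_n\om^1_k)\le D\la^{-|k-n|}\rho(t_n).
$$
Summing over $|k-n|>L$ gives $K(t_n,a-\chi_{G_n}a)\le\rho(t_n)/2$. Since
$K(t_n,a)=\rho(t_n)$, it follows that $K(t_n,\chi_{G_n}a)\ge\rho(t_n)/2$.
Apply the Hahn--Banach theorem to the seminorm $x\mapsto K(t_n,\chi_{G_n}x)$ on
$X_0+X_1$. We obtain a linear functional $g_n$ such that
$$
g_n(a)=1,\qquad |g_n(x)|\le2K(t_n,\chi_{G_n}x)/\rho(t_n).
$$
In particular, $\om^i_n|g_n(x)|\le2\|\chi_{G_n}x\|_{X_i}$ for $x\in X_i$,
$i=0,1$. No point lies in more than $2L+1$ of the sets $G_n$, so
$$
\bigl\|\{\om^i_ng_n(x)\}\bigr\|_{l_{p_i}}\le2(2L+1)\|x\|_{X_i}.
$$

Define $Tx=\sum g_n(x)y_n$ pointwise. At each point at most one term is
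non-zero. Thus $T$ is well defined and linear, and $Ta=y$. Since
$q_i^{-1}\le p_i^{-1}+r_i^{-1}$, disjointness and H\"older's inequality give,
for $x\in X_i$,
\begin{align*}
\|Tx\|_{Y_i}&=\bigl\|\{g_n(x)\|y_n\|_{Y_i}\}\bigr\|_{l_{q_i}}\\
&\le\bigl\|\{\om^i_ng_n(x)\}\bigr\|_{l_{p_i}}
\bigl\|\{\|y_n\|_{Y_i}/\om^i_n\}\bigr\|_{l_{r_i}}
\le2(2L+1)\gamma M\|x\|_{X_i}.
\end{align*}
Letting $M$ decrease to $\|y\|_\ff$ completes the proof of the proposition and of
the theorem.

\smallskip
{\bf Remark 1.} For $\la=2$ we have $\gamma=4$ and $D=32$, and we may take $L=7$.
Then
$$
\tfrac1{128}\|y\|_\ff\le\|y\|_{Orb}\le120\,\|y\|_\ff
$$
for all exponents, weights and elements $a$ in the theorem.

\smallskip
{\bf Remark 2.} If $p_0\le q_0$ and $p_1\le q_1$, then $r_0=r_1=\infty$. Lemma 1
and Proposition 2 then show that $K(t,y)\le K(t,a)$ for all $t$ implies
$y\in Orb(a,\XX\to\YY)$. This is the Sparr--Dmitriev theorem for
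$\ff\in\Phi_0$.

\smallskip
{\bf Remark 3.} The elements with $\ff\notin\Phi_0$, which lie outside the
statement of the theorem, reduce to it as follows. Write $Orb(a)$ for the orbit
and consider the seminorms
$$
P_0(x)=\lim_{t\to0}K(t,x),\qquad P_1(x)=\lim_{t\to\infty}K(t,x)/t .
$$
The seminorm $P_i$ vanishes on $X_{1-i}$ and is dominated by the norm on $X_i$.
If $P_i(a)>0$, choose a linear functional $g$ with $g(a)=1$ and
$|g|\le P_i/P_i(a)$. The operators $x\mapsto g(x)y$, $y\in Y_i$, show that
$Y_i\subset Orb(a)$. Hence $Orb(a)=Y_0+Y_1$ if both $P_0(a)$ and $P_1(a)$ are
positive. If $P_0(a)>0=P_1(a)$, write $a=b+c$ with $b\in X_0$, $c\in X_1$. Since
$Ta-Tc\in Y_0$ for every $T$, we get $Orb(a)=Y_0+Orb(c)$. The theorem applies to
$c$, because $P_0(c)=P_1(c)=0$. The remaining case is symmetric.

\end{document}
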